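\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\SP}{\operatorname{SP}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}

\title[Split injectivity for symmetric products]{A short proof of split injectivity for symmetric products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

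\begin{document}

\begin{abstract}
Chen and Hu proved that the integral cycle class map of $\SP^d(\PP^n)$ has a left inverse and a finite cokernel killed by $d!$, and they found the ranks of the Chow groups. We give a short proof that uses neither Sylow subgroups nor Totaro's calculation for cyclic products. Adding one coordinate at a time produces generators for the Chow groups of $\SP^d(\A^n)$, together with bounds on their orders. Products of Steenrod operations on a single cohomology class then give a left inverse. We also recover the stabilization and nonsurjectivity theorems of Chen and Hu.
\end{abstract}

\maketitle

\section{Introduction and main results}

For a complex quasiprojective variety $V$, let $\SP^d(V)=V^d/\mathfrak S_d$ be the variety of effective zero-cycles of degree $d$ on $V$, and put $X_{n,d}=\SP^d(\PP^n)$. Every variety $Y$ has cycle class maps
\[
\cl_Y\colon \CH_i(Y)\longrightarrow H^{\BM}_{2i}(Y,\Z)
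\]
to Borel--Moore homology. When $Y$ is projective, the target is singular homology, and we denote the cokernel by $D_i(Y)$.

Our purpose is to give a simpler proof of the following result \cite[Thm.~1.1]{ChenHu}.

\begin{theorem}[Chen--Hu]\label{theorem:main}
Let $n,d,i\geq0$. The map $\cl\colon\CH_i(X_{n,d})\to H_{2i}(X_{n,d},\Z)$ is split injective, and $D_i(X_{n,d})$ is a finite group killed by $d!$. Hence
\[
H_{2i}(X_{n,d},\Z)\cong\CH_i(X_{n,d})\oplus D_i(X_{n,d}),
\]
and $\cl\otimes\Z[1/d!]$ is bijective. The group $\CH_i(X_{n,d})$ is finitely generated. Its rank is the number of integer sequences $0\leq j_1\leq\dots\leq j_d\leq n$ with sum $i$.
\end{theorem}

The difficult assertion is split injectivity. The proof in \cite{ChenHu} constructs compatible transfers on the Chow groups and homology of coarse quotients. It uses them to pass to Sylow subgroups of $\mathfrak S_d$, and then applies Totaro's calculation for cyclic products \cite[Lem.~8.1]{Totaro} at each level of an iterated wreath product. Chen, Hu and Xie \cite{CHX} later determined the elementary divisors of the Chow groups, using symmetric powers of motives and explicit models for two successive bar constructions. They take Theorem~\ref{theorem:main} as known; see the proof of \cite[Prop.~3.2]{CHX}.

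We use none of these tools. We prove the affine case directly, by induction on $n$, and Theorem~\ref{theorem:main} follows formally.

\begin{theorem}\label{theorem:affine}
For all $n,d\geq0$, the cycle class maps of $\SP^d(\A^n)$ are split injective.
\end{theorem}

Fix a prime $\ell$. The proof rests on three elementary facts.
\begin{enumerate}
\item The diagonal of $\A^2$ is a principal divisor. So suspension of cycles kills products, which leaves a short list of generators and bounds their orders.
\item On even-degree classes modulo $\ell$, the $\ell$-th power is a Steenrod operation. So cohomology classes that detect the generators pass from $n$ to $n+1$.
\item The Bockstein is a derivation. So these classes lift to coefficients large enough to show that the bounds in (1) are exact.
\end{enumerate}
In particular, we never need to compute the homology of a symmetric product or of an Eilenberg--Mac Lane space beyond its rank.

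The last section applies the same method to the other two main theorems of \cite{ChenHu}. Fix $o\in\PP^n$, and let \emph{stabilization} mean the map $X_{n,d}\to X_{n,d+1}$ that adds $o$.

\begin{theorem}\label{theorem:complements}
\leavevmode
\begin{enumerate}
\item[(a)] For $d\geq q$, stabilization is bijective on $\CH_q$ and on $H_{2q}$. Thus in the limit $d\to\infty$ the cycle class map in dimension $q$ is split injective, with finite cokernel killed by $q!$.
\item[(b)] Let $n\geq2$, $m\geq6$ and $q=nm-2$. There is a class $\alpha\in H_{2q}(X_{n,m},\Z)$ of order two whose image generates a direct summand $\Z/2$ of $D_q(X_{n,d})$ for every $d\geq m$, and also of the cokernel in the limit.
\end{enumerate}
\end{theorem}

Part (b) is proved for $n\geq3$ in \cite{ChenHu}; the summand for $n=2$ appears in \cite{CHX}.

Several ingredients have earlier sources. The generators are algebraic versions of words in Cartan's calculation of the homology of Eilenberg--Mac Lane spaces \cite{Cartan}. These generators, the strata of Lemma~\ref{lemma:strata}, and the resulting group structure \eqref{eq:structure} are in \cite[Sec.~3]{CHX}. Divided powers on Chow groups are due to Moonen and Polishchuk \cite{MP}. The homological splittings are those of Steenrod and Dold \cite{Dold}. Lemma~\ref{lemma:lifting} is a weak form of the existence of Pontryagin--Thomas powers \cite{Thomas}, and Lemma~\ref{lemma:formal}(a) is essentially \cite[Lem.~6.2]{Totaro}. The contribution here is to bound the orders directly in the Chow groups and to match the bounds with dual cohomology classes. Apart from standard material, the only result quoted in the proof of Theorem~\ref{theorem:main} is the existence of divided powers.

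\section{Generators for the Chow groups}\label{sec:generators}

This section finds generators for the Chow groups of $\SP^d(\A^n)$ and an upper bound for the order of each. Varieties are reduced and quasiprojective over $\C$, and may be reducible. We use the basic properties of Chow groups and cycle classes from \cite[Ch.~1 and Sec.~19.1]{Fulton}. A finite bijective morphism is a homeomorphism and is birational on every irreducible subvariety. It therefore identifies Chow groups, Borel--Moore homology and cycle class maps.

\subsection{Divided powers and suspension}

Put
\[
S_n=\coprod_{d\geq0}\SP^d(\A^n),\qquad R_n=\bigoplus_{d\geq0}\CH_*(\SP^d(\A^n)).
\]
We call $d$ the \emph{weight}. Addition of zero-cycles is a finite morphism, and pushforward along it makes $R_n$ a commutative ring.

By \cite[Thm.~1.6]{MP}, the ideal of classes of positive dimension in $R_n$ carries divided powers $\gamma_k$. For an irreducible closed $Z\subset S_n$ of positive dimension, $\gamma_k[Z]$ is the pushforward of $[\SP^k(Z)]$ along addition. One has $\gamma_0(z)=1$, $\gamma_1(z)=z$, and
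\begin{equation}\label{eq:pd}
\gamma_k(z+z')=\sum_{i+j=k}\gamma_i(z)\gamma_j(z'),\quad
\gamma_k(az)=a^k\gamma_k(z),\quad
\gamma_i(z)\gamma_j(z)=\binom{i+j}{i}\gamma_{i+j}(z).
\end{equation}

For $d\geq1$, the rule $(c,t)\mapsto c\times\{t\}$ embeds $\SP^d(\A^n)\times\A^1$ as a closed subvariety of $\SP^d(\A^{n+1})$. For $z\in R_n$ of positive weight, let $\sigma z\in R_{n+1}$ be the pushforward of $z\times[\A^1]$. This \emph{suspension} preserves weight and raises dimension by one.

\begin{lemma}\label{lemma:products}
If $z,z'\in R_n$ have positive weight, then $\sigma(zz')=0$.
\end{lemma}

\begin{proof}
In positive weights, the morphism $g(c,c',t,t')=c\times\{t\}+c'\times\{t'\}$ is finite. We have $\sigma(zz')=g_*(z\times z'\times[\Delta])$, where $\Delta\subset\A^2$ is the diagonal, and $[\Delta]=0$ in $\CH_1(\A^2)$.
\end{proof}

\subsection{Stratification by slices}

A \emph{good stratification} of $Y$ is a partition $Y=T_1\sqcup\dots\sqcup T_s$ such that each $T_1\cup\dots\cup T_j$ is closed, and each $T_j$ receives a finite bijective morphism from a nonempty open subset of an affine space. Given one, homotopy invariance and localization show that, for every variety $Z$,
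\begin{equation}\label{eq:kunneth}
\CH_*(Y\times Z)\text{ is generated by the classes }[\overline{T_j}]\times z,\quad z\in\CH_*(Z).
\end{equation}
In particular, $\CH_*(Y)$ is generated by the finitely many classes $[\overline{T_j}]$.

\begin{lemma}\label{lemma:strata}
Every $\SP^d(\A^n)$ has a good stratification. The group $R_{n+1}$ is generated by products $\prod_i\gamma_{k_i}(\sigma z_i)$, with $z_i\in R_n$ of positive weight.
\end{lemma}

\begin{proof}
For $n=0$ each symmetric product is a point. Suppose that $S_n$ has been stratified. List its strata of positive weight as $W_1,W_2,\dots$, so that $\overline{W_i}\subset W_1\cup\dots\cup W_i$.

A point of $S_{n+1}$ is uniquely a finite sum $\sum_t c_t\times\{t\}$ over distinct $t\in\A^1$, with nonzero \emph{slices} $c_t\in S_n$. For a finitely supported sequence $\kk=(k_i)$, let $T_\kk$ be the set of points having exactly $k_i$ slices in $W_i$ for each $i$. Consider the finite morphism given by addition,
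\[
f\colon P=\prod_i\SP^{k_i}(\overline{W_i}\times\A^1)\longrightarrow S_{n+1}.
\]
Let $P^\circ\subset P$ be the open subset where the points in the $i$-th factor lie in $W_i\times\A^1$ and all $\sum k_i$ last coordinates are distinct. Then $f$ maps $P^\circ$ bijectively onto $T_\kk$. It maps $P\setminus P^\circ$ into sets $T_{\kk'}$ for which the pair $(\sum k_i',\sum ik_i')$ is lexicographically smaller than $(\sum k_i,\sum ik_i)$.

Order the finitely many $T_\kk$ of a given weight by this pair, breaking ties arbitrarily. Each initial union is a union of sets $f(P)$, so it is closed. Since $P^\circ=f^{-1}(T_\kk)$, the map $P^\circ\to T_\kk$ is finite and bijective. Hence
\[
[\overline{T_\kk}]=f_*[P]=\prod_i\gamma_{k_i}(\sigma[\overline{W_i}]).
\]

It remains to parametrize $P^\circ$. Up to a finite bijective morphism, we may replace each $W_i$ by an open subset of an affine space. Now $k$ unordered points $(w_j,t_j)\in\A^a\times\A^1$ with distinct $t_j$ amount to the monic polynomial with roots $t_j$, together with the polynomial map $\A^1\to\A^a$ of degree less than $k$ that sends $t_j$ to $w_j$. The coefficients of these polynomials embed $P^\circ$ as an open subset of an affine space.
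\end{proof}

\subsection{Words and their orders}

Fix a prime $\ell$ and put $\Lambda=\Z_{(\ell)}$. The operations $\gamma_k$ extend to $\Lambda$-coefficients by the second rule in \eqref{eq:pd}. Let $x_n=[\A^n]$, a class of weight one. Define families of \emph{words} $B_n$ in $R_n$ by
\[
B_1=\{x_1\},\qquad B_{n+1}=\bigl(\sigma\gamma_{\ell^e}(b)\bigr)_{b\in B_n,\ e\geq0}.
\]
Words with different indices are regarded as distinct. Every word has positive dimension, there are finitely many in each dimension, and $x_n$ is the only word of weight one in $B_n$.

Each word is the class of an irreducible closed subvariety $W_b\times\A^1\subset S_n$, with $W_b\subset S_{n-1}$. This follows by induction, since addition is generically injective on $\SP^k(W_b\times\A^1)$.

For a finitely supported family $\kk=(k_b)_{b\in B_n}$ of nonnegative integers, define the \emph{monomial} $\gamma_\kk$ and the integer $m(\kk)$ by
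\[
\gamma_\kk=\prod_{b\in B_n}\gamma_{k_b}(b),\qquad m(\kk)=\gcd\{\ell k_b: b\neq x_n\}.
\]
Here $m(\kk)=0$ if no word other than $x_n$ occurs.

\begin{proposition}\label{proposition:generators}
For $n\geq1$, the monomials $\gamma_\kk$ span $R_n\otimes\Lambda$, and $m(\kk)\gamma_\kk=0$ in $R_n\otimes\Lambda$.
\end{proposition}

\begin{proof}
For $n=1$, we have $\SP^d(\A^1)\cong\A^d$, with fundamental class $\gamma_d(x_1)$. Assume the result for $n$; in particular, $\ell b=0$ for every $b\in B_n$ other than $x_n$.

If $k=\ell^es$ with $s>1$ prime to $\ell$, then $\binom{k}{\ell^e}\equiv s\pmod\ell$. Thus $\gamma_k(b)$ is a unit multiple of $\gamma_{\ell^e}(b)\gamma_{k-\ell^e}(b)$. By Lemma~\ref{lemma:products}, $\sigma$ therefore kills every monomial of positive weight except possibly the $\gamma_{\ell^e}(b)$. So the image of $\sigma$ is spanned by $B_{n+1}$. Lemma~\ref{lemma:strata} and \eqref{eq:pd} now show that the monomials span $R_{n+1}\otimes\Lambda$.

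For $e\geq1$, the integer $\binom{\ell^e}{\ell^{e-1}}$ has $\ell$-adic valuation one. So $\ell\gamma_{\ell^e}(b)$ is a unit multiple of a product of two classes of positive weight, and $\ell\sigma\gamma_{\ell^e}(b)=0$. For $e=0$ and $b\neq x_n$, the same holds by induction. Hence $\ell$ kills every word $b\in B_{n+1}$ other than $x_{n+1}$. For such a word and $k\geq1$, we get $\ell k\,\gamma_k(b)=\ell b\,\gamma_{k-1}(b)=0$.
\end{proof}

\section{Dual classes from Steenrod operations}\label{sec:dual}

This section constructs cohomology classes that detect the monomials, and deduces Theorem~\ref{theorem:affine}. We first collect all weights into one space.

\subsection{The weight decomposition}

We recall Dold's description of Steenrod's splitting \cite{Dold}. For a simplicial set $Y$, let $\Z[Y]$ be the simplicial abelian group of chains on $Y$. Comparing bases gives
\begin{equation}\label{eq:dold}
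\Z[\SP^d(Y)]=\Sym^d\Z[Y].
\end{equation}
Symmetric products commute with geometric realization and preserve homotopies. We may therefore apply such formulas to compact polyhedra, through their singular simplicial sets.

If $Y$ has a base point, $\SP^\infty(Y)$ is the free commutative monoid on $Y$ with the base point as unit. In each simplicial degree, the monoid ring $\Z[\SP^\infty(Y)]$ is the polynomial ring on the elements $y-1$, with $y$ not the base point. Call the degree in these variables the \emph{weight}. Faces, degeneracies and pointed maps preserve weight. The part of weight at most $d$ is $\Z[\SP^d(Y)]$. Hence the part of weight $d$ computes the homology of the pair $(\SP^d(Y),\SP^{d-1}(Y))$.

Apply this to $S^{2n}=\C^n\cup\{\infty\}$ for $n\geq1$, and put $K_n=\SP^\infty(S^{2n})$. We obtain
\begin{equation}\label{eq:weights}
H_*(K_n,\Z)=\bigoplus_{d\geq0}H_*^{\BM}(\SP^d(\A^n),\Z).
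\end{equation}
Through $\cl$, each element of $R_n$ now gives a class in $H_*(K_n,\Z)$, which we denote by the same symbol. Let $\iota_n\in H^{2n}(K_n,\Z)$ be the class of weight one with $\langle\iota_n,x_n\rangle=1$.

\begin{lemma}\label{lemma:compatibility}
\leavevmode
\begin{enumerate}
\item[(a)] There are maps $\sigma^*\colon\widetilde H^{j+2}(K_{n+1},\F_\ell)\to\widetilde H^j(K_n,\F_\ell)$ that commute with Steenrod operations, send $\iota_{n+1}$ to $\iota_n$, and satisfy $\langle\sigma^*u,z\rangle=\langle u,\sigma z\rangle$ for $z\in R_n$ of positive weight.
\item[(b)] Cup product on $K_n$ adds weights, and the map
\[
\Phi\colon H^*(K_n,\F_\ell)\longrightarrow\F_\ell[\,y_b: b\in B_n],\qquad
\Phi(u)=\sum_\kk\langle u,\gamma_\kk\rangle\prod_b y_b^{k_b},
\]
is a ring homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sigma^*$ be induced by the map $K_n\wedge S^2\to K_{n+1}$ sending $(\sum y_j,t)$ to $\sum y_j\wedge t$. Steenrod operations commute with suspension, and hence with $\sigma^*$. On chains, the map sends $\prod(y_j-1)\otimes t$ to $\prod(y_j\wedge t-1)$, so it preserves weight. In weight $d$, it is the one-point compactification of the embedding that defines $\sigma$. In weight one, it is the identity of $S^{2n+2}$. The assertions follow.

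(b) Choose open discs $E_1,E_2\subset\C$ with disjoint closures, and identify each with $\C$ by an orientation-preserving diffeomorphism. Put $U_j=\C^{n-1}\times E_j$. Collapsing the complement of $U_1\sqcup U_2$ gives a map $S^{2n}\to S^{2n}\vee S^{2n}$, and hence a map
\[
\delta\colon K_n\longrightarrow\SP^\infty(S^{2n}\vee S^{2n})=K_n\times K_n.
\]
The collapse has degree one on each sphere, so $\delta$ is homotopic to the diagonal. The weight-graded ring of a wedge is the tensor product of the rings of its two parts. Thus $\delta$ preserves total weight, and cup product adds weights. In terms of \eqref{eq:weights}, the map $\delta_*$ is restriction of Borel--Moore classes to the open subset
\[
\coprod_{i+j=d}\SP^i(U_1)\times\SP^j(U_2)\subset\SP^d(\C^n).
\]

The class $\gamma_\kk$ is the pushforward of the fundamental class of $P_\kk=\prod_b\SP^{k_b}(W_b\times\C)$. The part of $P_\kk$ over this open subset is
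\[
\coprod_{\kk'+\kk''=\kk}\ \prod_b\SP^{k_b'}(W_b\times E_1)\times\prod_b\SP^{k_b''}(W_b\times E_2).
\]
Our identifications of $E_1$ and $E_2$ with $\C$ turn each piece into $P_{\kk'}\times P_{\kk''}$, preserving orientations and the maps to $S_n\times S_n$. Therefore
\[
\delta_*\gamma_\kk=\sum_{\kk'+\kk''=\kk}\gamma_{\kk'}\times\gamma_{\kk''}.
\]
All these classes have even degree, so this formula says that $\Phi$ is multiplicative.
\end{proof}

\subsection{Detection modulo $\ell$}

The \emph{length} of $\prod_b y_b^{k_b}$ is $|\kk|=\sum_b k_b$.

\begin{proposition}\label{proposition:dual}
For each $b\in B_n$ there is a class $u_b\in H^{2\dim b}(K_n,\F_\ell)$, obtained by applying an element of the Steenrod algebra to $\iota_n$, such that
\begin{equation}\label{eq:dual}
\Phi(u_b)=y_b+(\text{terms of length at least }2).
\end{equation}
One may take $u_{x_n}=\iota_n$.
\end{proposition}

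\begin{proof}
Condition \eqref{eq:dual} means that $\langle u_b,b'\rangle=\delta_{bb'}$ for all words $b'$. The class $\iota_n$ satisfies it for $b=x_n$, the only word of weight one. This also settles the case $n=1$.

Assume the result for $n$. The $\ell$-th power of a class of degree $2i$ is its image under $P^i$, or under $\Sq^{2i}$ if $\ell=2$ \cite[Sec.~4.L]{Hatcher}. Hence $u_b^{\ell^e}=\theta_{b,e}\iota_n$ for some element $\theta_{b,e}$ of the Steenrod algebra. By Lemma~\ref{lemma:compatibility}(a),
\[
\bigl\langle\theta_{b,e}\iota_{n+1},\ \sigma\gamma_{\ell^{e'}}(b')\bigr\rangle
=\bigl\langle u_b^{\ell^e},\ \gamma_{\ell^{e'}}(b')\bigr\rangle.
\]
By Lemma~\ref{lemma:compatibility}(b), this is the coefficient of $y_{b'}^{\ell^{e'}}$ in
\[
\Phi(u_b)^{\ell^e}=y_b^{\ell^e}+(\text{terms of length greater than }\ell^e).
\]
It is $0$ for $e'<e$, and $\delta_{bb'}$ for $e'=e$. In each dimension, the classes $\theta_{b,e}\iota_{n+1}$ thus pair with the words of $B_{n+1}$ by a finite unitriangular matrix. Inverting that matrix gives the required classes.
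\end{proof}

\subsection{Lifting the coefficients}

\begin{lemma}\label{lemma:lifting}
Let $u\in H^*(K_n,\F_\ell)$ have even degree. If $\ell^e$ divides $k$, then $u^k$ lifts to a class with coefficients in $\Z/\ell^{e+1}$.
\end{lemma}

\begin{proof}
Let $m$ be a positive power of $\ell$, and let $v$ be an even-degree class with coefficients in $\Z/m$. The Bockstein $\beta$ of $0\to\Z/m\to\Z/m^2\to\Z/m\to0$ is a derivation, so $\beta(v^\ell)=\ell v^{\ell-1}\beta(v)$. The obstruction to lifting $v^\ell$ to $\Z/\ell m$ is the reduction of this class modulo $\ell$, which is zero. By induction, $u^{\ell^e}$ lifts to $\Z/\ell^{e+1}$, and so do its powers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:affine}]
The case $n=0$ is trivial. Let $n\geq1$ and fix $i$. Let $R_{n,i}$ be the part of $R_n$ of dimension $i$, and put $G=\bigoplus_\kk\Lambda/m(\kk)$, summed over the finitely many monomials of dimension $i$.

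By Lemma~\ref{lemma:lifting} and the integrality of $\iota_n$, the class $u^\kk=\prod_b u_b^{k_b}$ lifts to $H^{2i}(K_n,\Lambda/m(\kk))$. Evaluation of these lifts gives the last map in
\[
G\longrightarrow R_{n,i}\otimes\Lambda\xrightarrow{\ \cl\ }H_{2i}(K_n,\Lambda)\longrightarrow G.
\]
The first map is the surjection of Proposition~\ref{proposition:generators}. Modulo $\ell$, the composite has matrix $\langle u^\kk,\gamma_{\kk'}\rangle$. This matrix is unitriangular, because \eqref{eq:dual} gives
\[
\Phi(u^\kk)=\prod_b y_b^{k_b}+(\text{terms of length greater than }|\kk|).
\]
The composite is therefore surjective, by Nakayama's lemma. A surjective endomorphism of a finitely generated $\Lambda$-module is bijective. It follows that the first map is an isomorphism,
\begin{equation}\label{eq:structure}
R_{n,i}\otimes\Lambda\cong\bigoplus_\kk\Lambda/m(\kk),
\end{equation}
and that $\cl\otimes\Lambda$ is split injective. The same then holds in each weight $d$.

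The Chow groups of $\SP^d(\A^n)$ are finitely generated by Lemma~\ref{lemma:strata}, and its Borel--Moore homology is finitely generated as well. A map of finitely generated abelian groups that is split injective at every prime is split injective, since $\operatorname{Ext}^1$ commutes with localization.
\end{proof}

\begin{example}
Take $n=\ell=2$. The word $b=\sigma\gamma_2(x_1)$ is the locus of pairs of points in $\A^2$ with the same last coordinate. It is killed by $2$, since $2b=\sigma(x_1^2)$, and it is detected by $u=\Sq^2\iota_2$. The class $\gamma_2(b)\in\CH_6(\SP^4(\A^2))$ is killed by $4$. A lift of $u^2$ to $\Z/4$ shows that its order is exactly $4$.
\end{example}

\section{Affine pavings and ranks}\label{sec:projective}

This section passes from affine to projective space and completes the proof of Theorem~\ref{theorem:main}. Call a variety \emph{split} if its cycle class maps are split injective in all dimensions.

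\subsection{Products and unions}

\begin{lemma}\label{lemma:formal}
\leavevmode
\begin{enumerate}
\item[(a)] If $Y$ and $Z$ are split and $Y$ has a good stratification, then $Y\times Z$ is split.
\item[(b)] Let $Y$ be projective and $Y'\subset Y$ closed, and suppose that $H_*(Y',\Z)\to H_*(Y,\Z)$ is split injective. If $Y'$ and $U=Y\setminus Y'$ are split, then $Y$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider
\[
\CH_*(Y)\otimes\CH_*(Z)\longrightarrow\CH_*(Y\times Z)\longrightarrow H_*^{\BM}(Y\times Z,\Z).
\]
The composite is $\cl_Y\otimes\cl_Z$ followed by the cross product, so it is split injective by the K\"unneth theorem. The first map is onto by \eqref{eq:kunneth}. Hence it is bijective, and the second map is split injective.

(b) A retraction onto $H_*(Y',\Z)$, restriction to $U$, and left inverses for $Y'$ and $U$ give
\[
\CH_i(Y)\xrightarrow{\ \cl\ }H_{2i}(Y,\Z)\longrightarrow H_{2i}(Y',\Z)\oplus H_{2i}^{\BM}(U,\Z)\longrightarrow\CH_i(Y')\oplus\CH_i(U).
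\]
The composite sends the pushforward of $z\in\CH_i(Y')$ to $(z,0)$, and its second component is restriction to $U$. The localization sequence shows that it is bijective.
\end{proof}

\begin{proposition}\label{proposition:paving}
If $V$ is projective and has an affine paving, then $\SP^d(V)$ is split for all $d$.
\end{proposition}

\begin{proof}
We induct on the number of cells, starting from the empty variety. Let $F\subset V$ be the closed complement of the last cell $\A^n$. Let $Y_k\subset\SP^d(V)$ be the closed set of cycles with at most $k$ points in $\A^n$, counted with multiplicity, and put $Y_{-1}=\varnothing$. Addition is a finite bijective morphism
\[
\SP^k(\A^n)\times\SP^{d-k}(F)\longrightarrow Y_k\setminus Y_{k-1}.
\]
So $Y_k\setminus Y_{k-1}$ is split, by Theorem~\ref{theorem:affine}, Lemma~\ref{lemma:strata}, Lemma~\ref{lemma:formal}(a) and induction. By Lemma~\ref{lemma:formal}(b), it suffices to show that the inclusion $Y_{k-1}\subset Y_k$ is split injective on chains.

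Triangulate the pair $(V,F)$. Its relative chain complex is free, with homology $\Z$ concentrated in degree $2n$. The generator lifts to $H_{2n}(V,\Z)$, as the class of the closure of the cell. Hence the exact sequence of chain complexes of the pair splits. By the Dold--Kan correspondence, $\Z[V]=\Z[F]\oplus J$ as simplicial abelian groups. Under \eqref{eq:dold}, the subgroup $\Z[Y_k]$ is the image of $\Sym^{d-k}\Z[F]\otimes\Sym^k\Z[V]$. Thus
\begin{equation}\label{eq:filtration}
\Z[Y_k]=\bigoplus_{j\leq k}\Sym^{d-j}\Z[F]\otimes\Sym^jJ,
\end{equation}
and $\Z[Y_{k-1}]$ is a direct summand of $\Z[Y_k]$.
\end{proof}

\subsection{The cokernel and the ranks}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Put $X=X_{n,d}$ and $M=(\PP^n)^d$, with quotient map $\pi\colon M\to X$. Proposition~\ref{proposition:paving} gives split injectivity. The homology of $X$ is finitely generated, so its Chow groups are too.

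By \eqref{eq:dold}, the chains on $X$ are the $\mathfrak S_d$-coinvariants of the chains on $M$. Summing over $\mathfrak S_d$ defines $\tau\colon H_*(X,\Z)\to H_*(M,\Z)$ with $\pi_*\tau=d!$. Every homology class of $M$ is algebraic, so $d!$ kills $D_i(X)$, and this group is finite. The direct sum decomposition and the statement over $\Z[1/d!]$ follow.

The rank of $\CH_i(X)$ is now the dimension of $H_{2i}(X,\mathbb Q)=H_{2i}(M,\mathbb Q)_{\mathfrak S_d}$. The group $\mathfrak S_d$ permutes the basis $[\PP^{j_1}\times\dots\times\PP^{j_d}]$, where $\sum j_a=i$, without signs. Its orbits correspond to the nondecreasing sequences.
\end{proof}

\section{Stabilization and nonalgebraic torsion}

This section proves Theorem~\ref{theorem:complements} and is not needed for Theorem~\ref{theorem:main}. We quote two further topological facts. First, if $Y$ is a simply connected based polyhedron, then $\SP^{d+1}(Y)/\SP^d(Y)$ is $(2d+1)$-connected \cite[Thm.~1.3]{Kallel}. Second, $K_n$ is a $K(\Z,2n)$ \cite{DoldThom}, so $H^*(K_n,\F_2)$ is a polynomial ring \cite{Serre}. We pave $\PP^n$ by a flag of linear subspaces starting at $o$.

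\begin{proof}[Proof of Theorem~\ref{theorem:complements}(a)]
We may assume $n\geq1$. By the first fact, stabilization is bijective on $H_{2q}$ for $d\geq q$. By Theorem~\ref{theorem:main}, it is then injective on $\CH_q$.

The complement of $X_{n,d}$ in $X_{n,d+1}$ is filtered with pieces $\prod_{j=1}^n\SP^{d_j}(\A^j)$, where $\sum d_j=d+1$. The dimension of each word, and hence of each monomial, is at least its weight. By Proposition~\ref{proposition:generators} and \eqref{eq:kunneth}, these pieces have no Chow groups in dimensions at most $d$. Localization gives surjectivity on $\CH_q$. The cycle class map in the limit is therefore that of $X_{n,q}$, to which Theorem~\ref{theorem:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:complements}(b)]
Take $\ell=2$ and $b=\sigma\gamma_2(x_{n-1})$, a word of weight two and dimension $2n-1$. Let $u$ be the weight-two component of $u_b$. Since $2b=0$ and $\langle u,b\rangle=1$, the class $u$ does not lift to $\Z/4$. So $v=\Sq^1u$ is nonzero, of weight two and odd degree $4n-1$. Put
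\[
w=uv^2\iota_n^{m-6}\in H^{2q}(K_n,\F_2).
\]
Then $\Sq^1w=v^3\iota_n^{m-6}$ has weight $m$, and it is nonzero by the second fact.

The collapse $\PP^n\to\PP^n/\PP^{n-1}=S^{2n}$ induces maps $f_d\colon X_{n,d}\to K_n$ compatible with stabilization. On classes of weight $m$, the pullback $f_m^*$ is the natural map $H_c^*(\SP^m(\A^n),\F_2)\to H^*(X_{n,m},\F_2)$, which is injective by \eqref{eq:filtration}. Choose $y\in H_{2q+1}(X_{n,m},\F_2)$ with $\langle\Sq^1f_m^*w,y\rangle=1$, and let $\alpha$ be its integral Bockstein. Then $2\alpha=0$ and $\langle f_m^*w,\alpha\rangle=1$.

The variety $X_{n,d}$ is filtered with pieces $\prod_{j=0}^n\SP^{d_j}(\A^j)$, so it has a good stratification. By \eqref{eq:kunneth}, the diagonal image of an algebraic class is a sum of cross products of classes of even degree. Since $w$ is a product of two classes of odd degree, $f_d^*w$ vanishes on all algebraic classes. It thus defines homomorphisms $D_q(X_{n,d})\to\Z/2$, compatible with stabilization, that send the image of $\alpha$ to $1$. As $2\alpha=0$, this image generates a direct summand $\Z/2$ for each $d\geq m$ and in the limit.
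\end{proof}

In the situation of (b), Theorem~\ref{theorem:main} shows that the torsion subgroup of $H_{2q}(X_{n,d},\Z)$ has at least twice the order of that of $\CH_q(X_{n,d})$. The two groups are therefore not isomorphic. For $d=m$, both have rank two.

\begin{thebibliography}{99}

\bibitem{Cartan}
H.~Cartan, \emph{Alg\`ebres d'Eilenberg--Mac Lane et homotopie}, S\'eminaire Henri Cartan \textbf{7} (1954/55).

\bibitem{ChenHu}
Y.~Chen and W.~Hu, \emph{Chow groups of symmetric products of projective spaces}, arXiv:2610.20239 (2026).

\bibitem{CHX}
Y.~Chen, W.~Hu and Y.~Xie, \emph{Integral homology and Chow groups for symmetric products of complex projective space}, arXiv:2612.28100 (2026).

\bibitem{Dold}
A.~Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. (2) \textbf{68} (1958), 54--80.

\bibitem{DoldThom}
A.~Dold and R.~Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. (2) \textbf{67} (1958), 239--281.

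\bibitem{Fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{Kallel}
S.~Kallel, \emph{Symmetric products, duality and homological dimension of configuration spaces}, Geom. Topol. Monogr. \textbf{13} (2008), 499--527.

\bibitem{MP}
B.~Moonen and A.~Polishchuk, \emph{Divided powers in Chow rings and integral Fourier transforms}, Adv. Math. \textbf{224} (2010), 2216--2236.

\bibitem{Serre}
J.-P.~Serre, \emph{Cohomologie modulo $2$ des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. \textbf{27} (1953), 198--232.

\bibitem{Thomas}
E.~Thomas, \emph{The generalized Pontrjagin cohomology operations and rings with divided powers}, Mem. Amer. Math. Soc. \textbf{27} (1957).

\bibitem{Totaro}
B.~Totaro, \emph{The Chow ring of a classifying space}, in: Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. \textbf{67}, Amer. Math. Soc., 1999, 249--281.

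\end{thebibliography}

\end{document}
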